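\documentclass[11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathbb F}
\newcommand{\cM}{\mathcal M}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\Tr}{Tr}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\title{The critical rate of weak dependence:\\
Bernoulli shifts and deterministic sequences}
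\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We find the rate at which the non-causal weak dependence conditions of Doukhan \&
Louhichi (1999) begin to force a representation by independent inputs. It is
$\exp(-r\log^*r)$, where $\log^*$ is the iterated logarithm, and an exact series
test separates the two sides. On the fast side every stationary sequence is a
Bernoulli shift and, given a moment of order $>2$, admits a martingale
approximation. On the slow side, which contains all geometric rates, there is a
weakly dependent sequence of signs that is a deterministic function of its past.
It satisfies Donsker's theorem, yet it is orthogonal to every stationary martingale
difference, whatever the filtration. This proves a conjecture of Doukhan \&
Wintenberger (2007).
\end{abstract}

\section{Introduction}

Let $X=(X_t)_{t\in\Z}$ be a strictly stationary real sequence and put
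$S_n=X_1+\dots+X_n$. Doukhan \& Louhichi proposed in \cite{DL} to measure its
dependence by covariances between Lipschitz functions of finitely many past and
future variables. In the non-causal versions of their conditions, the bound may grow
with the number of variables on both sides. These versions cover associated
sequences and, under continuity assumptions, the Bernoulli shifts
\begin{equation}\label{shift}
X_t=H(\xi_{t-j},\ j\in\Z),\qquad (\xi_t)_{t\in\Z}\ \text{independent and
identically distributed.}
\end{equation}
Doukhan \& Wintenberger prove in \cite{DW} that a polynomial decay of the
coefficients and a moment of order $>2$ imply Donsker's invariance principle.

The classical route to that principle is Gordin's approximation of $S_n$ by a
martingale with stationary differences \cite{Go}. For instance, Heyde's condition
\cite{He} asks for a stationary filtration $(\cM_t)$ such that
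\begin{equation}\label{heyde}
\sum_{t\ge0}\E(X_t\mid\cM_0)\quad\text{and}\quad
\sum_{t\ge0}\bigl(X_{-t}-\E(X_{-t}\mid\cM_0)\bigr)\quad\text{converge in }L^2.
\end{equation}
Weaker projective criteria are given in \cite{DR,PU}, and they apply to causal weak
dependence \cite{DD}. Doukhan \& Wintenberger conjectured that the non-causal theory
goes beyond this method. They predicted a sequence that is weakly dependent enough
to obey Donsker's theorem, is neither associated nor Gaussian, and satisfies neither
\eqref{heyde} nor any other projective criterion. They also named the obstacle:
every filtration must be excluded. Behind the conjecture is a basic question. Does
weak dependence force a sequence to be driven by independent noise, or can a
deterministic sequence be weakly dependent?

We answer this question at all geometric and faster rates. Write the rate as
$e^{-r\omega(r)}$ with $\omega$ nondecreasing, and let
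$\tau_k=1,2,4,16,65536,\dots$ be the tower of twos. If $\sum_k1/\omega(\tau_k)$
converges, then $X$ has the form \eqref{shift} and admits a martingale approximation
(Theorem~\ref{fast}). If it diverges, then $X$ may have zero entropy
(Theorem~\ref{slow}), and the conjecture follows (Corollary~\ref{conj}). The tower
has a simple origin. A gap of length $r$ makes a block of length about $r\omega(r)$
almost independent, in total variation, of a past of length $2^r$. So one can pass
from scale $r$ to scale $2^r$ by discarding a fraction of order $1/\omega(r)$ of the
variables. Our construction shows that this loss really occurs.

It is classical that zero entropy excludes martingales, and that it is compatible
with Gaussian limits. Burton \& Denker \cite{BD}, Voln\'y \cite{Vo} and Kosloff \&
Voln\'y \cite{KV} construct observables satisfying increasingly strong limit
theorems in any aperiodic system; smooth examples appear in \cite{DDKN}. Flaminio
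\cite{Fl} obtains mixing, $K$-wise independent sequences of zero entropy. These
works do not provide weak dependence, which constrains functions of arbitrarily many
variables at once. Durieu \& Voln\'y \cite{DV} and Durieu \cite{Du} separate the
projective criteria from one another, in systems of positive entropy. In the
opposite direction, strong mixing implies positive entropy, and the Bernoulli
property follows from absolute regularity \cite{FO} or, for smooth volume-preserving
maps, from exponential mixing \cite{DKRH}.

Section~\ref{results} contains the definitions and the statements.
Section~\ref{examples} lists explicit rates and describes the finitely dependent
models from which the deterministic example is assembled. All proofs are in
Section~\ref{proofs}.

\section{Definitions and main results}\label{results}

\subsection{Weak dependence assumptions}

\begin{definition}[Doukhan \& Louhichi \cite{DL}]
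Let $\epsilon(r)\downarrow0$ and $\psi:\N^2\times\R_+^2\to\R_+$. We call $X$
$(\epsilon,\psi)$-weakly dependent if
\[
\bigl|\Cov\bigl(f(X_{s_1},\dots,X_{s_u}),g(X_{t_1},\dots,X_{t_v})\bigr)\bigr|
\le\psi(u,v,\Lip f,\Lip g)\,\epsilon(r)
\]
whenever $s_1\le\dots\le s_u$, $s_u+r\le t_1\le\dots\le t_v$, and $f,g$ are bounded
by $1$ and Lipschitz for the $\ell^1$ distance.
\end{definition}

The three non-causal conditions of \cite{DW} are:
\begin{itemize}
\item $\eta$-dependence, with $\psi(u,v,a,b)=ua+vb$;
\item $\kappa$-dependence, with $\psi(u,v,a,b)=uvab$;
\item $\lambda$-dependence, with $\psi(u,v,a,b)=uvab+ua+vb$.
\end{itemize}
The sequence $\epsilon$ is then written $\eta$, $\kappa$ or $\lambda$. We say that
$\psi$ has \emph{polynomial growth} if for each $a_0>0$ there are $C,\beta$ with
$\psi(u,v,a,b)\le C(u+v)^\beta$ for all $a,b\le a_0$. This holds in all three cases.

We call $X$ a \emph{Bernoulli shift} if it has the law of a sequence \eqref{shift}
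with $H$ measurable. A centered square integrable $X$ \emph{admits a martingale
approximation} if there is a jointly stationary pair $(X,D)$ with $D_0\in L^2$,
$\E(D_t\mid D_s,\,s<t)=0$ and
\[
\Bigl\|\sum_{t=1}^n(X_t-D_t)\Bigr\|_2=o(\sqrt n).
\]
This allows every extension of the probability space and every stationary
filtration.

From now on $H(\cdot)$ denotes Shannon entropy, with natural logarithms. For a
finite-valued sequence, $h(X)=\lim_nH(X_1,\dots,X_n)/n$; in general $h(X)$ is the
Kolmogorov--Sinai entropy of the shift. A finite-valued sequence has zero entropy
exactly when $X_0$ is almost surely a function of $(X_t)_{t<0}$.

We write $X_I=(X_t)_{t\in I}$. For random elements $Y,Z$, let $\alpha(Y,Z)$ be the
supremum of $|\P(E\cap F)-\P(E)\P(F)|$ over $E\in\sigma(Y)$ and $F\in\sigma(Z)$.
With $\osc f=\sup f-\inf f$, one has
$|\Cov(f(Y),g(Z))|\le\alpha(Y,Z)\osc f\osc g$. Put
$\alpha_X(r)=\alpha(X_{(-\infty,0]},X_{[r,\infty)})$. The sequence is $m$-dependent
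if $\alpha_X(m+1)=0$.

\subsection{Main results}

Let $\tau_0=1$, $\tau_{k+1}=2^{\tau_k}$ and $\log^*r=\min\{k:\tau_k\ge r\}$.
Throughout, $\omega:\N\to[1,\infty)$ is nondecreasing. The deciding condition is
\begin{equation}\label{test}
\sum_{k\ge0}\frac1{\omega(\tau_k)}<\infty.
\end{equation}

\begin{theorem}[Fast rates]\label{fast}
Assume \eqref{test}. Let $X$ be stationary and $(\epsilon,\psi)$-weakly dependent,
with $\psi$ of polynomial growth and $\epsilon(r)=O(e^{-r\omega(r)})$.
\begin{itemize}
\item[(a)] $X$ is a Bernoulli shift.
\item[(b)] Suppose also that $\E X_0=0$ and $\E|X_0|^p<\infty$ for some $p>2$. Then
$\sigma^2=\sum_t\E X_0X_t$ converges, and there is a jointly stationary pair $(X,G)$
in which the $G_t$ are independent $\mathcal N(0,\sigma^2)$ variables and
$\|\sum_{t=1}^n(X_t-G_t)\|_2=o(\sqrt n)$.
\end{itemize}
\end{theorem}

\begin{theorem}[Slow rates]\label{slow}
Assume that \eqref{test} fails, and let $K_0\ge2$. There is a stationary sequence
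$X$ of symmetric signs $\pm1$, any $K_0$ of which are independent, such that
\[
h(X)=0\qquad\text{and}\qquad
\eta(r),\ \kappa(r),\ \lambda(r)\le 8e^{-r\omega(r)}.
\]
Moreover $\alpha(X_I,X_J)\le(|I|+|J|)e^{-r\omega(r)}$ for finite sets with
$\min J-\max I\ge r\ge1$.
\end{theorem}

\begin{corollary}[The conjecture of Doukhan \& Wintenberger]\label{conj}
Let $X$ be given by Theorem~\ref{slow}. Then $S_{[nt]}/\sqrt n$ converges in
$D([0,1])$ to standard Brownian motion. Realize $X_t=X_0\circ\Theta^t$ on any
probability space with an invertible measure-preserving map $\Theta$, and let
$\cM_t=\Theta^{-t}\cM_0$ be any nondecreasing filtration. Then:
\begin{itemize}
\item[(i)] $\E(X_0\mid\cM_t)$ does not depend on $t$;
\item[(ii)] condition \eqref{heyde} fails, and
$\|\E(S_n\mid\cM_0)\|_2^2+\|S_n-\E(S_n\mid\cM_n)\|_2^2=n$;
\item[(iii)] every square integrable martingale difference sequence $D$ that is
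jointly stationary with $X$ satisfies $\E X_sD_t=0$ for all $s,t$, so that
$\|\sum_{t=1}^n(X_t-D_t)\|_2\ge\sqrt n$;
\item[(iv)] $X$ is neither associated nor Gaussian, and it is not a stationary
function of any stationary input sequence with trivial past tail $\sigma$-field.
\end{itemize}
\end{corollary}

\begin{remark}
By (iii), every criterion that yields a martingale approximation fails. The
criterion of Dedecker \& Rio \cite{DR} asks that $X$ be adapted and that
$\sum_tX_0\E(X_t\mid\cM_0)$ converge in $L^1$. It fails too, because by (i) each
term then has modulus $1$. By (iv), $X$ cannot be written as a function of strongly
mixing inputs either.
\end{remark}

\begin{corollary}\label{equiv}
Fix one of the coefficients $\eta,\kappa,\lambda$, and consider the class of
stationary sequences for which it is $O(e^{-r\omega(r)})$. Each of the following
statements is equivalent to \eqref{test}:
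\begin{itemize}
\item[(i)] every sequence in the class is a Bernoulli shift;
\item[(ii)] every sequence in the class with non-constant $X_0$ has positive entropy;
\item[(iii)] every bounded centered sequence in the class admits a martingale
approximation.
\end{itemize}
\end{corollary}

\begin{remark}
The martingale in Theorem~\ref{fast}(b) is defined on an extension of the
probability space. We do not decide whether \eqref{test} also implies the stronger
property \eqref{heyde} for a suitable filtration.
\end{remark}

\section{Examples}\label{examples}

\subsection{Explicit rates}

Since $\log^*\tau_k=k$, the test is easy to apply.
\begin{itemize}
\item Theorem~\ref{slow} covers every geometric rate, hence every polynomial rate.
It also covers $\exp(-r\log^*r)$ and $\exp(-r\log^*r\,\log\log^*r)$.
\item Theorem~\ref{fast} covers $\exp(-r(\log^*r)^{1+\delta})$ for every $\delta>0$,
hence also $\exp(-r\log\log r)$ and $\exp(-r^{1+\delta})$.
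\end{itemize}

\subsection{A Volterra model over a finite field}

The first model has a small entropy deficit and very fast mixing. Let $q$ be prime,
$\F=\F_{q^d}$, and let $\Tr:\F\to\F_q$ be the trace. Take independent uniform
variables $\xi_t,\zeta_t$ in $\F$. Given coefficients $a_i,b_{ij}\in\F$, set
\begin{equation}\label{code}
P_t=\Tr\Bigl(\sum_{i=0}^wa_i\xi_{t-i}
+\sum_{0\le j<i\le w}b_{ij}\zeta_{t-i}\zeta_{t-j}\Bigr),
\qquad V_t=(\xi_t,\zeta_t,P_t).
\end{equation}
The alphabet $\cA=\F^2\times\F_q$ has $q^{2d+1}$ letters. The sequence $V$ is
$w$-dependent, and
\begin{equation}\label{HV}
H(V_1,\dots,V_n)\le2d(n+w)\log q=n(\log|\cA|-\log q)+O(1).
\end{equation}

\begin{lemma}\label{lemcode}
For every prime $q$, $d\ge32$ and $w\ge2$, the coefficients can be chosen so that
\begin{itemize}
\item[(i)] $V_I$ is uniform on $\cA^I$ whenever $|I|\le w/2$;
\item[(ii)] $\alpha_V(r+1)\le2q^{-d^2r/64}$ for every $r\ge1$.
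\end{itemize}
\end{lemma}

The exponent $d^2$ is essential. A relative entropy deficit of order $1/d$ is
compatible with a mixing exponent of order $d\log|\cA|$, uniformly in $w$. The
linear part of \eqref{code} cancels all short parity checks across a gap, and the
quadratic part damps the long ones.

\subsection{Lowering the entropy of a finitely dependent sequence}

We use $V$ as a pseudo-random input for a given sequence. Two sequences \emph{have
the same $K$-marginals} if their restrictions to any set of at most $K$ times have
the same law.

\begin{lemma}\label{lemstep}
There are absolute constants $c,C>0$ with the following property. Let $m,A$ be
positive integers and let $X$ be a stationary $m$-dependent sequence of symmetric
signs. There is an integer $R$ with $m\le R\le\exp(C(Am)^4)$ such that, for every
$K\ge1$, some stationary $KR$-dependent sequence of signs $X'$ satisfies:
\begin{itemize}
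\item[(i)] $X'$ and $X$ have the same $K$-marginals;
\item[(ii)] $\alpha_{X'}(r)\le e^{-Ar}$ for all $r\ge R$;
\item[(iii)] $1/h(X')\ge1/h(X)+c/A$.
\end{itemize}
\end{lemma}

Note that neither $R$ nor the gain $c/A$ depends on $K$. Gaps shorter than $R$ are
handled by the next lemma. For a function $f$ of finitely many signs, let
$\delta_t(f)$ be the largest change caused by flipping coordinate $t$, and put
\[
\|f\|_*=\sum_t\delta_t(f)\ge\osc f,\qquad
[f,g]=\|f\|_*\osc g+\osc f\,\|g\|_*.
\]
Let $\gamma_X(r)$ be the least constant such that
$|\Cov(f(X),g(X))|\le\gamma_X(r)[f,g]$ whenever $f$ depends on finitely many
coordinates $t\le0$ and $g$ on finitely many coordinates $t\ge r$. Clearly
$\gamma_X\le\alpha_X$.

\begin{lemma}\label{lemtransfer}
Let $N,R$ be positive integers. Let $X,X'$ be stationary sequences of signs with the
same $K$-marginals, where $K\ge5^NNR$. If $\alpha_{X'}(r)\le e^{-r}$ for $r\ge R$,
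then
\[
\gamma_{X'}(r)\le\gamma_X(r)+3/N\qquad\text{for all }r\ge1.
\]
\end{lemma}

\begin{remark}
Constraints that are invisible to a bounded number of coordinates are a familiar
device; compare Bradley \& Pruss \cite{BP}, and see \cite{BDS} for strongly mixing
sequences that are bilaterally deterministic. The proof of Lemma~\ref{lemcode}
combines random coding of Gilbert--Varshamov type, as used for convolutional codes
\cite{Co}, with the classical bound for bilinear character sums.
Lemma~\ref{lemstep} relies on the finitely dependent colorings of Holroyd \& Liggett
\cite{HL}.
\end{remark}

\section{Proofs of the main results}\label{proofs}

Theorem~\ref{fast} is proved in Sections~\ref{sblocks}--\ref{sgauss}, under its
assumptions. The three lemmas, Theorem~\ref{slow} and the corollaries follow.

\subsection{Coupling with independent blocks}\label{sblocks}

Let $(\vartheta_t)$ be independent uniform variables on $[0,1)$, independent of $X$.
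For an integer $B\ge1$ put
\[
\varphi_B(x)=(x\wedge B)\vee(-B),\qquad
Y^B_t=B^{-1}\lfloor B\varphi_B(X_t)+\vartheta_t\rfloor.
\]
Then $Y^B$ is finite-valued, $\E(Y^B_t\mid X)=\varphi_B(X_t)$, and $Y^B_t\to X_t$ as
$B\to\infty$. Let $Y$ denote either $Y^B$ or the vector sequence $(Y^1,\dots,Y^B)$.
It takes values in a set of $Q\ge2$ points.

For $E\in\sigma(Y_I)$, the probability $\P(E\mid X)$ is a $[0,1]$-valued function of
$X_I$ with Lipschitz constant at most $B^2$. For disjoint $I,J$, the vectors $Y_I$
and $Y_J$ are independent given $X$. Hence
\begin{equation}\label{alphaY}
\alpha(Y_I,Y_J)\le C(|I|+|J|)^\beta e^{-r\omega(r)}
\qquad\text{if }\min J-\max I\ge r\ge1.
\end{equation}
In particular $Y$ is ergodic.

For large $k$, let $n_k\ge2$ be the largest power of two not exceeding
$\min\{2^k,\omega(\tau_k)/(2\log Q)\}$, and put $N_k=n_k\tau_k$. Then
\[
N_k\text{ divides }N_{k+1},\qquad N_{k+1}\le4^{\tau_k},\qquad
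\Delta_k:=\sum_{i\ge k}\frac1{n_i}\longrightarrow0,
\]
the last by \eqref{test}. Call the intervals $[jN_k,(j+1)N_k)$, $j\ge0$, the
$k$-\emph{cells}. The last $\tau_k$ sites of a cell form its \emph{margin} and the
others form its \emph{core}. Let $Y^{[k]}$ be a sequence indexed by $t\ge0$ whose
restrictions to the $k$-cells are independent, each distributed as that of $Y$.

If $Z'$ takes at most $s$ values, the total variation distance between the law of
$(Z,Z')$ and the product of its marginals is at most $s\,\alpha(Z,Z')$. Apply this
to the cores of the $k$-cells inside one $(k+1)$-cell, adding one core at a time.
By \eqref{alphaY}, their joint law under $Y$ differs from the product law by at most
\[
\pi_k:=CN_{k+1}^{\beta+1}Q^{N_k}e^{-\tau_k\omega(\tau_k)}
\le CN_{k+1}^{\beta+1}e^{-\tau_k\omega(\tau_k)/2}\le N_{k+1}^{-3}
\]
for large $k$, since $\omega(\tau_k)\to\infty$. We can therefore couple $Y^{[k+1]}$
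with $Y^{[k]}$, independently in the different $(k+1)$-cells, so that in each such
cell they agree on all the $k$-cores with probability at least $1-\pi_k$.

Glue these couplings into a Markov chain indexed by $k$. A fixed $t\ge0$ lies in
the core of the first $k$-cell for all large $k$. By the Borel--Cantelli lemma,
$Y^{[k]}_t$ is eventually constant. The limit has the law of $(Y_t)_{t\ge0}$, and we
denote it by $Y$.

Let $\Gamma_k$ be the union of the margins of all levels $i\ge k$. Margins lie at
the ends of cells, so $|\Gamma_k\cap[0,n)|\le n\Delta_k$ for every $n$. Consequently
\begin{equation}\label{dbar}
\frac1n\sum_{t=0}^{n-1}\P(Y_t\ne Y_t^{[k]})\le
\Delta_k':=\Delta_k+\sum_{i\ge k}\pi_i\quad\text{for all }n,
\qquad\text{and }\Delta'_k\to0.
\end{equation}

\subsection{Proof of Theorem~\ref{fast}(a)}

For finite-valued sequences, let $\bar d$ be the upper limit, as $N\to\infty$, of
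the least expected proportion of disagreements in $[0,N)$ over all couplings. Let
$Y^{(n)}$ be the concatenation of independent copies of $(Y_0,\dots,Y_{n-1})$. We
use two published results.
\begin{itemize}
\item Shields' almost block independence theorem (\cite{Sh}; \cite[Section
IV.1]{Shb}): a finite-valued ergodic sequence with $\bar d(Y,Y^{(n)})\to0$ is a
stationary function of an i.i.d.\ sequence.
\item Ornstein's theorems \cite{Or1,Or2}: nontrivial factors of i.i.d.\ systems are
isomorphic to i.i.d.\ systems, and so is a system generated by an increasing
sequence of invariant $\sigma$-fields on each of which it has this property.
\end{itemize}

In each block of $Y^{(n)}$, the complete $k$-cells form an interval that misses at
most $2N_k$ sites. By stationarity of $Y$, we may use the coupling \eqref{dbar} on
this interval, independently for different blocks. This gives
$\bar d(Y^{(n)},Y^{[k]})\le\Delta_k'+2N_k/n$, and hence
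\[
\bar d(Y,Y^{(n)})\le2\Delta_k'+2N_k/n.
\]
Let $n\to\infty$ and then $k\to\infty$. Shields' theorem applies to
$(Y^1,\dots,Y^B)$ for each $B$. By Ornstein's theorems, $(Y^B)_{B\ge1}$ is a
stationary function of an i.i.d.\ sequence. So is $X=\lim_BY^B$. \qed

\subsection{Proof of Theorem~\ref{fast}(b)}\label{sgauss}

For a square integrable sequence $Z=(Z_t)_{t\ge0}$, define seminorms by
\[
|Z|_n^2=\limsup_{N\to\infty}\frac1{nN}\sum_{a=0}^{N-n}\E(Z_a+\dots+Z_{a+n-1})^2.
\]
The \emph{error} of a stationary coupling $(X,G)$ is the function
$e(n)=|X-G|_n=n^{-1/2}\|\sum_{t=1}^n(X_t-G_t)\|_2$.

We use the following \emph{averaging procedure}. Suppose that two stationary laws
are coupled on $[0,N)$ for arbitrarily large $N$. Shift by an independent uniform
time in $[0,N)$ and take a weak limit point. This is a stationary coupling. By lower
semicontinuity, $e(n)^2$ is at most the upper limit of the averages displayed above,
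computed for $Z=X-G$ in the given couplings.

\subsubsection{Variances}
Let $\varphi$ be $1$-Lipschitz with $|\varphi(x)|\le|x|$. Truncation at level
$T\ge1$, weak dependence and H\"older's inequality give
$|\Cov(\varphi(X_0),\varphi(X_r))|\le C(T^2e^{-r}+T^{2-p})$. With $T=e^{r/p}$ this
is at most $Ce^{-r(p-2)/p}$, uniformly in $\varphi$.

In particular $\sigma^2$ converges, $|X|_n\to\sigma$ and $\sup_n|X|_n<\infty$. If
$\sigma=0$, take $G=0$. Otherwise we normalize so that $\sigma=1$.

By dominated convergence, the sum of the absolute covariances of
$X_t-\varphi_B(X_t)$ tends to $0$ as $B\to\infty$. The rounding errors
$Y^B_t-\varphi_B(X_t)$ are centered and orthogonal, with variance at most $B^{-2}$.
So, given $\delta>0$, we can fix $B$ such that $Y=Y^B-\E Y^B_0$ satisfies
$\sup_n|X-Y|_n\le\delta$.

\subsubsection{Approximate couplings}
Apply Section~\ref{sblocks} to this $Y$. By \eqref{alphaY},
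$c_Y=\sum_t|\Cov(Y_0,Y_t)|$ is finite. For any finite set $I$, the sums of $Y$ and of
$Y^{[k]}$ over $I$ have variance at most $c_Y|I|$. Thus the sites of $\Gamma_k$
contribute at most $2\sqrt{c_Y\Delta_k}$ to $|Y-Y^{[k]}|_n$.

Outside $\Gamma_k$, write $Y-Y^{[k]}=\sum_{i\ge k}(Y^{[i+1]}-Y^{[i]})$, and sum the
$i$th term over a window of length $n$. The contributions of different
$(i+1)$-cells are independent and centered. A cell that contains $n'$ sites of the
window contributes at most $2Bn'$ in modulus, and it contributes $0$ with
probability at least $1-\pi_i$. The total variance is therefore at most
$4B^2nN_{i+1}\pi_i$. Hence, for large $k$,
\[
\sup_n|Y-Y^{[k]}|_n\le2\sqrt{c_Y\Delta_k}+2B\sum_{i\ge k}N_{i+1}^{-1}\le\delta.
\]

The cell sums of $Y^{[k]}$ are i.i.d., with variance $N_k\sigma_k^2$ say. Since
$|Y^{[k]}|_n\to\sigma_k$, we have $|\sigma_k-1|\le2\delta$. Let $M$ be a large
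multiple of $N_k$. By the central limit theorem and convergence of second moments,
the sum of the first $M$ terms of $Y^{[k]}$ can be coupled to an $\mathcal N(0,M)$
variable with $L^2$ error at most $3\delta\sqrt M$. Do this independently in
successive intervals of length $M$, and split each Gaussian variable into $M$
independent standard ones. The resulting sequence $G$ satisfies
$\limsup_n|Y^{[k]}-G|_n\le3\delta$.

After gluing and averaging, we obtain a stationary coupling of $X$ with an i.i.d.\
standard Gaussian sequence such that
\begin{equation}\label{approx}
\limsup_ne(n)\le5\delta.
\end{equation}

\subsubsection{Patching}
It remains to remove $\delta$. We keep one coupling at short scales and switch to
another at long scales. The tool is Talagrand's inequality \cite{Ta}: the squared
quadratic transport distance from a law on $\R^N$ to the standard Gaussian law is at
most twice their relative entropy. Converting information into a coupling in this
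way is an idea of Marton \cite{Ma}.

\begin{lemma}\label{patch}
Let $e,e'$ be the errors of two stationary couplings of $X$ with i.i.d.\ standard
Gaussian sequences. For $\delta>0$ and $n_0\ge1$, there is a third such coupling
whose error satisfies
\[
e''\le e+\delta\ \text{ on }[1,n_0],\qquad e''\le\max(e,e')+\delta,\qquad
\limsup e''\le\limsup e'+\delta.
\]
\end{lemma}

\begin{proof}
Realize the two couplings $(X,G)$ and $(X,G')$ on one space. For a standard Gaussian
$g$, choose a finite-valued function $z$ with $\E\Var(g\mid z(g))\le\delta^2/32$,
and put $H_0=H(z(g))$. Divide $[0,N)$, where $N=JM$, into $J$ blocks of length $M$.
Let $\sqrt Mg_j'$ be the block sums of $G'$, and let $Z=(z(g'_j))_{j\le J}$.

The mutual information of $G_{[0,N)}$ and $Z$ is at most $JH_0$. Talagrand's
inequality, applied given $Z$, provides a standard Gaussian vector $\widetilde G$
that is independent of $Z$ and satisfies
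$\E\sum_{t<N}(G_t-\widetilde G_t)^2\le2JH_0$. Using fresh randomness, draw $G^*$
from the conditional law of $G'_{[0,N)}$ given $Z$. It is standard Gaussian and
independent of $\widetilde G$. Let $\Pi$ be the orthogonal projection onto the
vectors that are constant on blocks. Then
\[
G''=(\mathrm{Id}-\Pi)\widetilde G+\Pi G^*
\]
is standard Gaussian, and $\E\sum_{t<N}(G''_t-G_t)^2\le4J(H_0+1)$. By the
Cauchy--Schwarz inequality, the average defining $|G''-G|_n^2$ is at most
$4(H_0+1)n/M$.

On the other hand, the block sums of $G''-G'$ are i.i.d.\ and centered, with
variance at most $M\delta^2/16$. So every sum of $G''-G'$ over a window of length
$n$ has $L^2$ norm at most $\delta\sqrt n/4+2\sqrt{2M}$.

Let $J\to\infty$ and average. We obtain a stationary coupling whose error $e_M$
satisfies
\[
e_M(n)\le e(n)+\delta/2\quad(n\le M/\Lambda),\qquad
e_M(n)\le e'(n)+\delta/2\quad(n\ge\Lambda M),
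\]
for an integer $\Lambda\ge2$ that depends only on $\delta$. For all $n$ we have
$e_M(n)\le C_1:=1+\sup_n|X|_n$. Now choose $M$ uniformly among $n_0\Lambda^{2i}$,
$1\le i\le k$, where $k\ge4C_1^2/\delta^2$. The exceptional intervals
$(M/\Lambda,\Lambda M)$ are disjoint, bounded, and to the right of $n_0$. For each
$n$, the exceptional value of $M$ adds at most $C_1^2/k\le\delta^2/4$ to the squared
error. The mixture has the three stated properties.
\end{proof}

By \eqref{approx}, there are couplings with errors $e_i$ such that
$\limsup e_i<2^{-i}$. Start from $\hat e_1=e_1$, and suppose that
$\limsup\hat e_i\le3\cdot2^{-i}$. Choose $\nu_i>\nu_{i-1}$ such that
$\hat e_i\le4\cdot2^{-i}$ and $e_{i+1}\le2^{-i}$ on $[\nu_i,\infty)$. Apply
Lemma~\ref{patch} to $\hat e_i$ and $e_{i+1}$, with $\delta=2^{-i}$ and
$n_0=\nu_i$. The new error satisfies $\limsup\hat e_{i+1}\le3\cdot2^{-i-1}$ and
\[
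\hat e_{i+1}(n)\le\max(\hat e_i(n),2^{-i})+2^{-i}\qquad\text{for all }n.
\]
Thus $\hat e_j(n)\le6\cdot2^{-i}$ whenever $j\ge i$ and $n\ge\nu_i$. Any weak limit
point of these couplings has $e(n)\to0$. \qed

\subsection{Proof of Lemma~\ref{lemcode}}

Set $a_i=0$ and $b_{ij}=0$ outside the ranges in \eqref{code}. For a finitely
supported sequence $c=(c_t)$ in $\F_q$,
\[
\sum_tc_tP_t=\Tr\Bigl(\sum_sy_s(c)\xi_s+\sum_{s<s'}M_{s,s'}(c)\zeta_s\zeta_{s'}\Bigr),
\]
where $y_s(c)=\sum_tc_ta_{t-s}$ and $M_{s,s'}(c)=\sum_tc_tb_{t-s,t-s'}$. For
$1\le r<w$, let $\cC_r$ be the set of sequences $c$ supported in $(r,r+w]$ that are
not identically zero on $(r,w]$. The \emph{depth} of $c\in\cC_r$ is
\[
D(c)=\max\{\min(t-r,\ r+w+1-t):c_t\ne0\}.
\]
At most $q^{2D}$ elements of $\cC_r$ have depth at most $D$.

\subsubsection{Choice of the coefficients}
Choose the coefficients independently and uniformly in $\F$. We show that, with
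positive probability, the following three properties hold.
\begin{itemize}
\item[(A)] For every finitely supported $c\ne0$, more than $w/2$ of the $y_s(c)$ are
nonzero.
\item[(B)] If $c\in\cC_r$ and $D(c)\le dr/4$, then $y_s(c)\ne0$ for some
$s\in[1,r]$.
\item[(C)] If $c\in\cC_r$ and $D(c)>dr/4$, then the matrix
$(M_{s,s'}(c))_{s\le0,\,s'>r}$ has rank at least $D(c)/4$ over $\F$.
\end{itemize}

For (A), shift $c$ so that its last nonzero entry is $c_0$. For $0\le i\le w$,
\[
y_{-i}(c)=c_0a_i+\sum_{j=1}^ic_{-j}a_{i-j}.
\]
These $w+1$ variables depend on $c$ only through $c_{-w},\dots,c_0$. The system is
triangular, so they are independent and uniform. If (A) fails, at least $(w+1)/2$ of
them vanish for some $c$. This has probability at most
$q^{w+1}2^{w+1}q^{-d(w+1)/2}<1/4$.

For (B), let $t_0\in(r,w]$ be the first nonzero index of $c$. For $1\le s\le r$, the
variable $y_s(c)$ equals $c_{t_0}a_{t_0-s}$ plus a combination of the $a_i$ with
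$i>t_0-s$. These $r$ variables are again independent and uniform. So (B) fails with
probability at most $\sum_{r\ge1}q^{dr/2}q^{-dr}<1/4$.

For (C), put $D=D(c)$ and $n=D-r$, so that $n>D/2$. Choose $t$ with $c_t\ne0$,
$t-r\ge D$ and $r+w+1-t\ge D$. For $1\le k\le n$, let $M_k$ be the square submatrix
with rows $s=0,\dots,1-k$ and columns $s'=r+1,\dots,r+k$. Its corner entry
$M_{1-k,r+k}$ contains the term $c_tb_{t-1+k,t-r-k}$, and the indices satisfy
$0\le t-r-k<t-1+k\le w$. This entry involves only coefficients $b_{ij}$ with
$i-j=r+2k-1$, whereas all other entries of $M_k$ involve smaller differences $i-j$.
The corner is therefore uniform given the other entries.

At most one value of the corner gives
$\operatorname{rank}M_k=\operatorname{rank}M_{k-1}$. Indeed, in that case the rest
of the last row and of the last column have the form $u^{\mathsf T}M_{k-1}$ and
$M_{k-1}v$, and the corner must equal $u^{\mathsf T}M_{k-1}v$. So at each step the
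rank fails to increase with conditional probability at most $q^{-d}$. If
$\operatorname{rank}M_n<D/4$, more than $n/2$ steps fail, which has probability at
most $2^nq^{-dn/2}\le2^Dq^{-dD/4}$. Summing over $c$, $r<D$ and $D$, we see that (C)
fails with probability at most
\[
\sum_{D\ge1}D\,2^Dq^{2D-dD/4}\le\sum_{D\ge1}q^{-4D}<1/4.
\]
Fix coefficients that satisfy (A), (B) and (C).

\subsubsection{Dependence properties}
Write $\chi(x)=\exp(2\pi ix/q)$ for $x\in\F_q$. Let $|I|\le w/2$, and consider a
nontrivial character of $V_I$, with coefficients $c$ on the variables $P_t$. If
$c=0$, its mean is clearly zero. If $c\ne0$, then (A) gives $s\notin I$ with
$y_s(c)\ne0$, and integration in $\xi_s$ gives zero. This proves (i).

For (ii), we may assume that $r<w$. Let $f$ and $g$ be $[0,1]$-valued functions of
finitely many $V_t$, with $t\le0$ and $t>r$ respectively. Then $f_0=f-\E f$ depends
only on the inputs $(\xi_t,\zeta_t)_{t\le0}$. For $t>r+w$, the variable $P_t$
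depends only on inputs at times $>r$. Fourier expansion in the remaining $P_t$ gives
\[
g=\sum_{c\in\F_q^{(r,r+w]}}g_c\,\chi\Bigl(\sum_tc_tP_t\Bigr),\qquad|g_c|\le1,
\]
where $g_c$ depends only on inputs at times $>r$.

If $c\notin\cC_r$, the corresponding term depends only on inputs at times $\ge1$,
so it is independent of $f_0$. If $c\in\cC_r$ and $D(c)\le dr/4$, its product with
$f_0$ has mean zero, by (B) and integration in $\xi_s$.

For the other $c$, condition on all the $\xi_s$ and on $\zeta_1,\dots,\zeta_r$. The
expectation of the product takes the form
$\E F(x)F'(y)\chi(\Tr x^{\mathsf T}My)$. Here $x,y$ are independent uniform vectors,
$|F|,|F'|\le1$, and $M$ is the matrix in (C). By the Cauchy--Schwarz inequality and
orthogonality of characters, its squared modulus is at most
$\P(My=My')=q^{-d\operatorname{rank}M}$, where $y'$ is an independent copy of $y$.
Since $d\ge32$, we conclude that
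\[
|\Cov(f,g)|\le\sum_{D>dr/4}q^{2D-dD/8}\le\sum_{D>dr/4}q^{-dD/16}\le2q^{-d^2r/64}.
\qquad\qed
\]

\subsection{Proof of Lemma~\ref{lemstep}}

Put $h=h(X)$. Blocks of $X$ separated by $m$ sites are independent, so
\begin{equation}\label{Hn}
hn\le H(X_1,\dots,X_n)\le h(n+m)\qquad\text{for all }n.
\end{equation}
In particular $1/(3m)\le h\le\log2$. More generally, the restrictions of $X$ to
finite sets at mutual distance $>m$ are independent. To see this, split their union
at every gap of at least $m$ sites; each piece lies in a single set.

Let $C_0$ be a large absolute integer, and set
\[
d=\lceil10^5A/h\rceil,\qquad\ell=C_0(Am)^4,\qquad L=\ell+m\le2\ell,\qquad
R=L\,5^L,\qquad w=4K.
\]
By Bertrand's postulate there is a prime $q$ with
$h\ell/16\le(2d+1)\log q\le h\ell/8$. Since
$h\ell/(48d)\ge10^{-8}\ell/(Am^2)$, we can fix $C_0$ so that
\begin{equation}\label{logq}
\log q\ge\frac{h\ell}{48d}\ge\frac{76m}h+4\log L.
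\end{equation}
Let $V$ be the sequence of Lemma~\ref{lemcode}, so that $\log|\cA|\le h\ell/8$.

\subsubsection{Markers}
By \cite[Theorem 1]{HL}, there is a stationary $1$-dependent sequence with four
values in which neighbors always differ. For each $1\le j<L$ and each residue class
modulo $j$, place an independent copy of it along that class. Together these copies
give a stationary $(L-1)$-dependent coloring of $\Z$ with $4^{L-1}$ colors, in which
distinct sites at distance $<L$ have different colors.

Go through the colors in order, and select a site whenever no previously selected
site lies at distance $<L$. This produces a stationary set
$T=\{\dots<T_0\le0<T_1<\dots\}$ with
\[
L\le T_{i+1}-T_i\le2L-1.
\]
Membership of a site depends only on the colors within distance $L4^{L-1}$. So the
indicator sequence of $T$ is $L4^L$-dependent.

\subsubsection{Labels}
Let $\mu$ be the law of a block $W$ of $\ell$ consecutive values of $X$. Divide
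$[0,1)$ into intervals of lengths $\mu(x)$, and choose a uniform point in the
interval of $W$. Divide $[0,1)$ also into $|\cA|$ equal intervals, and let
$U\in\cA$ be the index of the one containing that point. Then $U$ is uniform. Given
$W$, it takes at most two values if $\mu(W)\le1/|\cA|$.

The block contains $n=\lfloor\ell/(2m)\rfloor$ independent sub-blocks of length $m$.
Let $\iota_j$ be minus the logarithm of the probability of the $j$th observed
sub-block. Then $-\log\mu(W)\ge\sum_j\iota_j$, and
$\E\sum_j\iota_j\ge nhm\ge h\ell/4$. Also $\P(\iota_j>m\log2+x)\le e^{-x}$, so
$\|\iota_j\|_2\le3m$. Chebyshev's inequality gives
$\P(\mu(W)>1/|\cA|)\le288m/(h^2\ell)$. Therefore
\begin{equation}\label{HU}
H(U\mid W)\le\log2+\frac{288m}{h^2\ell}\log|\cA|\le\log2+\frac{36m}h.
\end{equation}

\subsubsection{Definition of $X'$}
Fix a realization of $T$. The blocks $B_i=[T_i,T_i+\ell)$ are at mutual distance
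$>m$. Extract a label $U_i$ from each $X_{B_i}$ as above, with independent auxiliary
randomness. The $U_i$ are independent and uniform.

For a finite set $I$, let $b(I)$ be the set of indices $i$ such that $B_i$ is at
distance at most $m$ from $I$. Then $|b(I)|\le2|I|$. All other blocks are at
distance $>m$ from $I$ and from these blocks. Hence $(X_I,U_{b(I)})$ is independent
of $(U_i)_{i\notin b(I)}$. It follows that, for \emph{every} $u\in\cA^\Z$, the laws
\[
\P\bigl(X_I\in\cdot\mid U_i=u_i,\ i\in b(I)\bigr)
\]
are consistent as $I$ varies. They define a law $\P_{T,u}$ on sequences of signs.

Take $T$ and $V$ independent, and draw $X'$ from $\P_{T,V}$. The construction
commutes with shifts and $V$ is stationary, so $X'$ is stationary. If $|I|\le K$,
then $|b(I)|\le w/2$. Given $T$, the vector $V_{b(I)}$ is then uniform, and $X'_I$
has the law of $X_I$. This proves (i).

\subsubsection{Dependence properties}
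Let $r\ge R$. Let $f,g$ be $[0,1]$-valued functions of $X'_I$ and $X'_J$, where
$I\subset(-\infty,0]$ and $J\subset[r,\infty)$ are finite. The set $I$ and the
blocks indexed by $b(I)$ lie in $(-\infty,L)$. The set $J$ and the blocks indexed by
$b(J)$ lie in $(r-L,\infty)$. These half-lines are at distance $>m$, so $f$ and $g$
are independent given $(T,V)$.

Put $F=\E(f\mid T,V)$ and $F'=\E(g\mid T,V)$. The first depends only on the markers
in $(-\infty,L]$ and their labels. The second depends only on the markers in
$[r-L,\infty)$ and their labels. At least $r/(4L)$ markers lie strictly in between.
By Lemma~\ref{lemcode} and \eqref{logq},
\[
|\Cov(F,F'\mid T)|\le2q^{-d^2r/(256L)}\le2e^{-4Ar}\le e^{-Ar}.
\]
This conditional covariance vanishes if $r\ge4Lw=16KL$.

By stationarity of $V$, the variable $\E(F\mid T)$ depends only on
$T\cap(-\infty,L]$, and $\E(F'\mid T)$ depends only on $T\cap[r-L,\infty)$. They are
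independent, because $r-2L>L4^L$. Thus $\Cov(f,g)=\E\Cov(F,F'\mid T)$. This proves
(ii). Since $R\ge16L$, it also proves that $X'$ is $KR$-dependent.

\subsubsection{Entropy}
Consider a tile $I_i=[T_i,T_{i+1})$. Since $b(I_i)=\{i,i+1\}$, the pair
$(X'_{I_i},V_i)$ has, given $T$, the law of $(X_{I_i},U_i)$. By \eqref{Hn} and
\eqref{HU}, for fixed $T$,
\[
H(X'_{I_i}\mid V_i)=H(X_{I_i})-\log|\cA|+H(U_i\mid X_{B_i})
\le h|I_i|-\log|\cA|+\frac{38m}h.
\]
The interval $[1,n]$ contains $k\ge n/(2L)-2$ complete tiles and at most $4L$ other
sites. The law of $X'_{[1,n]}$ given $T$ depends only on $T\cap[1-L,n+L]$. This set
has entropy at most $(n/L)\log L+O(1)$, since each spacing takes at most $L$ values.
Condition on this set, add the entropy \eqref{HV} of the $k$ labels, and then add
the conditional entropies of the tiles. As $n\to\infty$,
\[
H(X'_{[1,n]})\le\frac nL\log L+hn-\frac n{2L}\Bigl(\log q-\frac{38m}h\Bigr)+O(1).
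\]
By \eqref{logq},
\[
h(X')\le h-\frac{\log q}{4L}\le h-\frac h{384d}\le h-10^{-8}\frac{h^2}A.
\]
This gives (iii) with $c=10^{-8}$. \qed

\subsection{Proof of Lemma~\ref{lemtransfer}}

Let $f,g$ be non-constant functions as in the definition of $\gamma_{X'}(r)$. As $D$
runs through $5^iNR$, $0\le i<N$, the sets $(-5D,-D]\cup[r+D,r+5D)$ are disjoint. On
one of them, the sum of $\delta_t(f)/\|f\|_*+\delta_t(g)/\|g\|_*$ is at most $2/N$.
Freeze the coordinates in that set at $+1$, and call the resulting functions
$\tilde f,\tilde g$. Then $\|f-\tilde f\|_\infty\le2\|f\|_*/N$, and likewise for
$g$. Freezing increases neither $\osc$ nor $\|\cdot\|_*$. Under the law of $X'$,
\[
|\Cov(f,g)-\Cov(\tilde f,\tilde g)|\le2[f,g]/N.
\]
Subtract constants so that $\tilde f$ and $\tilde g$ have minimum $0$.

Let $Z^-$, $Z$ and $Z^+$ be the restrictions of $X'$ to $(-\infty,-5D]$,
$(-D,0]\cup[r,r+D)$ and $[r+5D,\infty)$. Then $\tilde f=\tilde f(Z^-,Z)$ and
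$\tilde g=\tilde g(Z,Z^+)$. Put $\bar f(z)=\E\tilde f(Z^-,z)$ and
$\bar g(z)=\E\tilde g(z,Z^+)$. For each of the $4^D$ values of $z$, two applications
of the mixing bound give
\[
\bigl|\E\,\tilde f(Z^-,z)\mathbf 1_{\{Z=z\}}\tilde g(z,Z^+)
-\bar f(z)\P(Z=z)\bar g(z)\bigr|\le2e^{-4D}\osc f\osc g.
\]
In the same way $|\E\tilde f-\E\bar f(Z)|\le4^De^{-4D}\osc f$, and likewise for $g$.
Since $D\ge N$,
\[
|\Cov(\tilde f,\tilde g)-\Cov(\bar f(Z),\bar g(Z))|
\le4\cdot4^De^{-4D}\osc f\osc g\le[f,g]/N.
\]

The vector $Z$ has $2D\le K$ coordinates, so it has the same law as the
corresponding restriction of $X$. The function $\bar f$ depends on coordinates
$\le0$, the function $\bar g$ depends on coordinates $\ge r$, and
$[\bar f,\bar g]\le[f,g]$. Hence
$|\Cov(\bar f(Z),\bar g(Z))|\le\gamma_X(r)[f,g]$. Adding the three bounds proves the
lemma. \qed

\subsection{Proof of Theorem~\ref{slow}}

Fix a large $k_0$ with $\tau_{k_0}\ge K_0$, and put
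\[
m_j=\tau_{k_0+6j},\qquad A_j=\lceil\omega(m_{j+1})\rceil+1.
\]
We construct stationary $m_j$-dependent sequences $X^j$ of symmetric signs such that
\begin{equation}\label{induct}
\gamma_{X^j}(r)\le(1-2^{-j})e^{-r\omega(r)}\qquad\text{for all }r\ge1.
\end{equation}
Let $X^0$ be i.i.d. If $A_j>m_j$, put $X^{j+1}=X^j$. Otherwise call the step
\emph{active}, and obtain $X^{j+1}$ from Lemma~\ref{lemstep} with $m=m_j$, $A=A_j$
and
\[
N=\lceil3\cdot2^{j+1}e^{AR}\rceil,\qquad K=5^NNR.
\]
Write $m=\tau_k$, and note that $A\le m$ and $j\le m$. If $k_0$ is large enough, we
have in turn
\[
R\le\exp(Cm^8)\le\tau_{k+2},\qquad N\le\tau_{k+4},\qquad KR\le\tau_{k+6}=m_{j+1}.
\]
So $X^{j+1}$ is $m_{j+1}$-dependent. We check \eqref{induct} in three ranges.
\begin{itemize}
\item If $r<R$, then $r\omega(r)\le AR$. By Lemma~\ref{lemtransfer}, $\gamma(r)$
increases by at most $3/N\le2^{-j-1}e^{-r\omega(r)}$.
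\item If $R\le r\le m_{j+1}$, then
$\gamma_{X^{j+1}}(r)\le e^{-Ar}\le\frac12e^{-r\omega(r)}$.
\item If $r>m_{j+1}$, then $\gamma_{X^{j+1}}(r)=0$.
\end{itemize}

At every step, $X^{j+1}$ and $X^j$ have the same $m_j$-marginals. Every
finite-dimensional law is therefore eventually constant, and these laws define a
stationary sequence $X$. It has the same $m_j$-marginals as $X^j$ for each $j$. In
particular any $K_0$ of its terms are independent, and
$\gamma_X(r)\le e^{-r\omega(r)}$.

Since \eqref{test} fails and $\omega$ is monotone, $\sum_j1/A_j=\infty$. The
inactive steps contribute at most $\sum_j1/m_j<\infty$ to this series. Each active
step increases $1/h(X^j)$ by at least $c/A_j$, so $h(X^j)\to0$. By \eqref{Hn},
\[
h(X)\le\frac{H(X_1,\dots,X_{m_j})}{m_j}
=\frac{H(X^j_1,\dots,X^j_{m_j})}{m_j}\le2h(X^j)\longrightarrow0.
\]

Finally, let $f$ be bounded by $1$ and $a$-Lipschitz on $\R^u$. Viewed as a function
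of the signs, $f(X_{s_1},\dots,X_{s_u})$ satisfies $\|f\|_*\le2ua$ and
$\osc f\le\min(2,2ua)$, even when indices are repeated. With the same bounds for
$g$, we get
\[
[f,g]\le\min\{4(ua+vb),\ 8uvab\}.
\]
This gives the bounds on $\eta$, $\kappa$ and $\lambda$. They also hold at $r=0$,
since $|\Cov(f,g)|\le\osc f\osc g\le[f,g]$. For indicators of events in
$\sigma(X_I)$ and $\sigma(X_J)$ we have $[f,g]\le|I|+|J|$, which gives the last
assertion. \qed

\begin{remark}
At geometric rates, the factor $|I|+|J|$ can be replaced by $\phi(|I|+|J|)$ for any
nondecreasing unbounded $\phi\ge1$. Iterate Lemma~\ref{lemstep} with $A$ fixed,
choosing each time $K\ge m$ with $\phi(K)\ge e^{AR}$. The bound
$\alpha(X_I,X_J)\le\phi(|I|+|J|)e^{-Ar}$ is inherited if $|I|+|J|\le K$. Otherwise
it is trivial for $r<R$ and follows from (ii) for $r\ge R$. The limit has zero
entropy as above. A bounded $\phi$ would give strong mixing, hence positive entropy.
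\end{remark}

\subsection{Proofs of Corollaries~\ref{conj} and~\ref{equiv}}

The invariance principle of \cite{DW} applies to a centered stationary sequence with
$\E|X_0|^p<\infty$, $p>2$, and $\kappa(r)=O(r^{-a})$ for some $a>2+1/(p-2)$. Its
limiting variance is $\sum_t\E X_0X_t$. Our sequence is bounded and pairwise
independent, with $\kappa(r)\le8e^{-r}$. This proves the first assertion of
Corollary~\ref{conj}.

Property (i) is a classical consequence of zero entropy, and the proof is short. Fix
$s$, and put $Z=(X_{s+1},\dots,X_{s+n})$. For $1\le t\le n$, stationarity and the
chain rule give
\begin{align*}
H(X_s\mid\cM_{-1})-H(X_s\mid\cM_0)
&=H(X_{s+t}\mid\cM_{t-1})-H(X_{s+t}\mid\cM_t)\\
&\le H(Z\mid\cM_{t-1})-H(Z\mid\cM_t).
\end{align*}
Summing over $t$ bounds the left side by $H(Z)/n$, which tends to $0$. By strict
concavity of entropy, $\E(X_s\mid\cM_0)=\E(X_s\mid\cM_{-1})$. Since $s$ is
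arbitrary, (i) follows.

Put $Z_0=\E(X_0\mid\cM_0)$. By (i), the terms of the two series in \eqref{heyde}
have constant norms $\|Z_0\|_2$ and $\|X_0-Z_0\|_2$. The squares of these norms add
up to $1$, so at least one series diverges. Also
$\E(S_n\mid\cM_n)=\E(S_n\mid\cM_0)$ and $\E S_n^2=n$. This proves (ii).

For (iii), apply (i) to the natural filtration of $D$. It gives
$\E X_sD_t=\E[\E(X_s\mid\cM_{t-1})D_t]=0$.

For (iv), the variables $X_t$ are signs, so they are not Gaussian. Uncorrelated
associated variables are independent \cite{NW}, and $h(X)=0$ excludes independence.
If $X$ were a stationary function of inputs with trivial past tail, we could apply
(i) to their natural filtration. Then $\E(X_0\mid\cM_t)$ would tend to $X_0$ as
$t\to+\infty$ and to $0$ as $t\to-\infty$, a contradiction. \qed

\medskip
For Corollary~\ref{equiv}, assume first \eqref{test}. Theorem~\ref{fast} gives (i)
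and (iii). Nontrivial factors of i.i.d.\ systems have positive entropy, which gives
(ii). If \eqref{test} fails, the sequence of Theorem~\ref{slow} belongs to all three
classes. By Corollary~\ref{conj}, it violates all three statements. \qed

\end{document}
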